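\documentclass[a4paper, 12pt]{article}

\usepackage[top = 2.5cm, bottom = 2.5cm, left = 2.4cm, right = 2.4cm]{geometry}
\usepackage{amsfonts, amsmath, amsthm, amssymb, mathtools}
\usepackage{lmodern, indentfirst, setspace}
\usepackage[title]{appendix}
\usepackage[english]{babel}
\usepackage{cite}
\usepackage[colorlinks = true, linkcolor = blue, citecolor = blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\set}[2]{\left\{#1 : #2\right\}}
\newcommand{\defeq}{\vcentcolon=}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathrm{e}}

\title{A short proof of server saturation in skewed networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

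\maketitle

\onehalfspacing

\begin{abstract}
	\noindent
	We consider networks where a bipartite graph specifies which servers each dispatcher may use, and every task joins a shortest compatible queue. Goldsztajn, Borst and van Leeuwaarden proved that a server saturates if it is compatible with a diverging number of dispatchers of bounded degree. Their proof combines a steady-state analysis of a special family of networks with a series of stochastic couplings. We prove the same theorem in half a page, using only the pigeonhole principle and a union bound. During a short time interval, the busiest dispatcher adjacent to the server is likely to receive many tasks while none of its servers completes any, and this fills all the queues that it can use. The argument covers power-of-$d$ schemes as well. It also shows that the queue length is at least logarithmic in the number of adjacent dispatchers of bounded degree, and this order cannot be improved.
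\end{abstract}

\section{Introduction}
\label{sec: introduction}

In a data center or a content delivery network, a task can often be executed only by the servers that store the data it needs. Such restrictions are commonly described by a bipartite graph that links streams of tasks, called dispatchers, to the servers that can handle them. If the graph is well connected, then sending each task to a shortest compatible queue performs almost as well as in a system without restrictions. If the degrees are very uneven, then the same rule can leave individual servers with very long queues.

Goldsztajn, Borst and van Leeuwaarden \cite{goldsztajn2024server} identified a local structure that causes this. They call the neighborhood of a server skewed when it includes a diverging number of dispatchers that each have boundedly many compatible servers. Their main theorem says that the queue at such a server tends to infinity in probability, whatever the rest of the network looks like. In this paper we give an elementary proof of that theorem, under the same assumptions.

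\subsection{Overview of the main result}
\label{sub: overview}

The proof in \cite{goldsztajn2024server} has three stages. The first treats dandelion networks, in which each dispatcher has some private servers and all the dispatchers share some central servers. A tightness argument and a comparison of generators show that the groups of private servers become independent in steady state, and the saturation of the central servers is deduced from this. The second stage constructs couplings under which certain network transformations shorten the queues. The third uses a recursive choice of servers, a passage to subsequences and a coloring algorithm to extract a large dandelion network from a general one.

Our proof needs none of these stages. To bound the queue at a server $u$ at time $t$, we look at a short interval that ends at $t$, and select the dispatcher with the most arrivals in that interval among those of bounded degree adjacent to $u$. There are many candidates, so the selected dispatcher is likely to receive many tasks. It has few servers and the interval is short, so it is unlikely that any of these servers completes a task. Hence, one of them builds up a long queue with tasks from this dispatcher. The dispatcher would not keep choosing that server if the queue at $u$ were shorter, so the queue at $u$ is long too.

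The main obstacle in a general network is that the dispatchers can share servers in arbitrary ways, which makes their queues dependent. We avoid it by selecting the dispatcher on the basis of the arrivals alone. These are independent across the dispatchers regardless of the graph, and once the selection is made, only a bounded number of servers matter.

The argument gives an explicit bound for finite networks and finite times. With a longer interval, it also shows that $N$ adjacent dispatchers of bounded degree force a queue of length at least a constant times $\log N$. This addresses the question, raised in \cite[Section 3]{goldsztajn2024server}, of quantifying saturation in finite systems.

\subsection{Related work}
\label{sub: related work}

Load balancing in large systems is surveyed in \cite{van2018scalable}. For networks with compatibility constraints, \cite{mukherjee2018asymptotically,rutten2022load,weng2020optimal} give connectivity conditions under which the constraints have no effect on performance in the limit. Results in the opposite direction are obtained in \cite{goldsztajn2024server} and in the later paper of Goldsztajn and Ferragut \cite{goldsztajn2025geometric}. The latter applies the network transformations of \cite{goldsztajn2024server} to derive geometric lower bounds for the mean fraction of servers with long queues. We are not aware of any earlier proof of the saturation theorem other than the one in \cite{goldsztajn2024server}.

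The closest precedent for our argument comes from the balls-and-bins literature. Kenthapadi and Panigrahy \cite[Theorem 2.1]{kenthapadi2006balanced} bound the maximum load on a graph from below by noting that some edge receives many balls, and that one of its endpoints must take at least half of them. Our use of the busiest dispatcher and the pigeonhole principle is the same idea. They also show that the bins on the small side of an unbalanced complete bipartite graph become heavily loaded \cite[Lemma 2.3]{kenthapadi2006balanced}. Balls never leave in their model. What we add is the short interval, which disposes of the departures, and the comparison that transfers a long queue at an unknown server to the prescribed server.

In the queueing setting, the longest queue of the whole system is studied in \cite{luczak2006maximum} for the classical power-of-$d$ model and in \cite{fernley2025supermarket} for dynamic regular hypergraphs. The intuition that a saturated server tracks an extreme value across its neighborhood is already present in \cite{goldsztajn2024server}, where it refers to stationary queue lengths instead of numbers of arrivals.

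\subsection{Organization of the paper}
\label{sub: organization}

Section \ref{sec: model description} describes the model and Section \ref{sec: main result} states the results. Section \ref{sec: proof of the main result} contains the entire proof of the saturation theorem and does not depend on anything that comes after it. Section \ref{sec: rate of saturation} concerns the logarithmic bound. Two complementary results are proved in Appendix \ref{app: proofs of various results}.

\section{Model description}
\label{sec: model description}

We adopt the model and notation of \cite{goldsztajn2024server}. A network is a finite bipartite graph $G = (D, S, E)$, where $D$ is the set of dispatchers, $S$ is the set of servers and $(d, u) \in E$ means that $d$ and $u$ are compatible. We write $\calN(d)$ for the servers compatible with dispatcher $d$, and $\calN(u)$ for the dispatchers compatible with server $u$.

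Tasks arrive at each dispatcher $d$ as a Poisson process of rate $\lambda(d) > 0$. Each of them immediately joins a server in $\calN(d)$ with the fewest tasks, chosen uniformly at random if there are several. Server $u$ processes one task at a time, with exponential service times of rate $\mu(u) > 0$. As usual, we generate the service completions by giving $u$ a Poisson process of \emph{potential departures} of rate $\mu(u)$; at each of its points, one task leaves $u$ unless $u$ is empty. All the arrival and potential departure processes are mutually independent.

\begin{definition}
	\label{def: load balancing process}
	Let $\bX(t, u)$ be the number of tasks at server $u$ at time $t$. The Markov chain $\bX$ is called the load balancing process of the network $G$ with rates $\lambda$ and $\mu$.
\end{definition}

The initial state is arbitrary, and we do not assume that $\bX$ is ergodic.

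\section{Main result}
\label{sec: main result}

For each $n \geq 1$, let $\bX_n$ be the load balancing process of a network $G_n = (D_n, S_n, E_n)$ with rates $\lambda_n$ and $\mu_n$. Neighborhoods in $G_n$ are denoted by $\calN_n$.

\begin{definition}
	\label{def: skewed neighborhood}
	Given $\alpha = (a, \lambda_{\min}, \mu_{\max}) \in \N \times (0, \infty) \times (0, \infty)$ and $u \in S_n$, let $\calN_n^\alpha(u)$ be the set of dispatchers $d \in \calN_n(u)$ such that
	\begin{equation*}
		\left|\calN_n(d)\right| \leq a, \quad \lambda_n(d) \geq \lambda_{\min} \quad \text{and} \quad \mu_n(v) \leq \mu_{\max} \quad \text{for all} \quad v \in \calN_n(d).
	\end{equation*}
	A sequence of servers $u_n \in S_n$ has a skewed neighborhood if there is a fixed $\alpha$ for which
	\begin{equation*}
		N_n \defeq \left|\calN_n^\alpha(u_n)\right| \to \infty \quad \text{as} \quad n \to \infty.
	\end{equation*}
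\end{definition}

The following is the main theorem of \cite{goldsztajn2024server}, where it appears as Theorem 1.

\begin{theorem}
	\label{the: main result}
	If the servers $u_n \in S_n$ have a skewed neighborhood, then
	\begin{equation}
		\label{eq: saturation}
		\lim_{n \to \infty} \liminf_{t \to \infty} P\left(\bX_n(t, u_n) \geq k\right) = 1 \quad \text{for all} \quad k \in \N.
	\end{equation}
\end{theorem}

In particular, if the processes $\bX_n$ are ergodic, then the stationary number of tasks at $u_n$ tends to infinity in probability and in mean.

Under a power-of-$d$ scheme, each task draws a uniformly random sample of $d$ compatible servers and joins a shortest queue in the sample. The sample may be drawn with or without replacement; in the latter case it consists of all the compatible servers if there are fewer than $d$. Our proof also gives \cite[Corollary 1]{goldsztajn2024server}, as explained in Appendix \ref{app: proofs of various results}.

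\begin{corollary}
	\label{cor: power of d}
	Theorem \ref{the: main result} remains true if tasks are assigned by a power-of-$d$ scheme.
\end{corollary}

The next result, which is not in \cite{goldsztajn2024server}, gives the rate at which saturation occurs.

\begin{theorem}
	\label{the: rate of saturation}
	In the setting of Theorem \ref{the: main result}, let
	\begin{equation*}
		\gamma \defeq 3a\left(x - \log x\right) > 0 \quad \text{with} \quad x \defeq \frac{\lambda_{\min}}{18 a \mu_{\max}}.
	\end{equation*}
	For all integers $n, k \geq 1$ and all $t \geq k / (6\mu_{\max})$, we have
	\begin{equation}
		\label{eq: logarithmic bound}
		P\left(\bX_n(t, u_n) < k\right) \leq \exp\left(-N_n \e^{-\gamma k}\right) + a 2^{-k}.
	\end{equation}
	Consequently, \eqref{eq: saturation} holds with $k$ replaced by $c \log N_n$, for any constant $0 < c < 1 / \gamma$.
\end{theorem}

We have not tried to optimize $\gamma$, but Section \ref{sub: dandelion networks} shows that the logarithmic order is the best possible.

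\section{Proof of the main result}
\label{sec: proof of the main result}

\begin{proof}[Proof of Theorem \ref{the: main result}]
	Fix $k \in \N$, times $t \geq h > 0$ and an index $n$ such that $N_n \geq 1$. Let $d_*$ be the dispatcher in $\calN_n^\alpha(u_n)$ with the most arrivals during $I \defeq (t - h, t]$, with ties resolved by a fixed ordering of the dispatchers. Consider the events
	\begin{align*}
		A &\defeq \left\{\text{$d_*$ receives more than $ak$ tasks during $I$}\right\}, \\
		B &\defeq \left\{\text{no server in $\calN_n(d_*)$ has a potential departure during $I$}\right\}.
	\end{align*}

	Suppose that both events occur. Since $d_*$ has at most $a$ compatible servers, it sends at least $k + 1$ tasks to the same server $v$ during $I$. No task leaves $v$ during $I$, so the last of these tasks finds at least $k$ tasks at $v$. This task joins a shortest queue in $\calN_n(d_*)$ and $u_n \in \calN_n(d_*)$, so $u_n$ also has at least $k$ tasks at that moment. No task leaves $u_n$ during $I$ either, and thus $\bX_n(t, u_n) \geq k$.

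	The numbers of arrivals during $I$ at the $N_n$ dispatchers in $\calN_n^\alpha(u_n)$ are independent and Poisson, with means at least $\lambda_{\min} h$. Hence, $P(A^c) \leq q^{N_n}$, where $q < 1$ is the probability that a Poisson variable with mean $\lambda_{\min} h$ is at most $ak$. Moreover, $d_*$ is determined by the arrivals, so it is independent of the potential departures. Given $d_*$, the mean number of potential departures from $\calN_n(d_*)$ during $I$ is therefore at most $a \mu_{\max} h$, which yields $P(B^c) \leq a \mu_{\max} h$. We conclude that
	\begin{equation}
		\label{eq: basic bound}
		P\left(\bX_n(t, u_n) < k\right) \leq q^{N_n} + a \mu_{\max} h \quad \text{for all} \quad t \geq h.
	\end{equation}
	Since $q$ does not depend on $t$ or $n$, we obtain \eqref{eq: saturation} by letting $t \to \infty$, then $n \to \infty$ and finally $h \to 0$.
\end{proof}

\begin{remark}
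	\label{rem: uniformity}
	The proof does not use the initial state or the way in which tasks choose between queues of equal length. So \eqref{eq: basic bound} holds for every tie-breaking rule, such as preferring the fastest server. It also shows that saturation is immediate: for any $t_0 > 0$, we have $P\left(\bX_n(t, u_n) \geq k\right) \to 1$ as $n \to \infty$, uniformly over $t \geq t_0$ and over the initial states.
\end{remark}

\section{Rate of saturation}
\label{sec: rate of saturation}

In this section we prove Theorem \ref{the: rate of saturation} and show that its order of growth is attained.

\subsection{Logarithmic lower bound}
\label{sub: logarithmic lower bound}

We repeat the above argument with an interval of length proportional to $k$, now tolerating some departures.

\begin{proof}[Proof of Theorem \ref{the: rate of saturation}]
	The bound is trivial if $N_n = 0$, so assume that $N_n \geq 1$. Define $I$ and $d_*$ as in Section \ref{sec: proof of the main result}, with $h \defeq k / (6\mu_{\max})$, and let
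	\begin{align*}
		A &\defeq \left\{\text{$d_*$ receives at least $3ak$ tasks during $I$}\right\}, \\
		B &\defeq \left\{\text{each server in $\calN_n(d_*)$ has fewer than $k$ potential departures during $I$}\right\}.
	\end{align*}
	If both events occur, then $d_*$ sends at least $3k$ tasks to some server $v$ during $I$, and the last of them finds at least $(3k - 1) - (k - 1) = 2k$ tasks at $v$. At that moment $u_n$ has at least $2k$ tasks as well, and fewer than $k$ of them leave by time $t$. Thus, $\bX_n(t, u_n) \geq k$.

	Let $m \defeq 3ak$ and note that $\lambda_{\min} h = mx$. If $Z$ is Poisson with this mean, then
	\begin{equation*}
		P\left(Z \geq m\right) \geq \e^{-mx}\frac{(mx)^m}{m!} \geq \e^{-mx} x^m = \e^{-\gamma k}.
	\end{equation*}
	By the independence of the arrival processes,
	\begin{equation*}
		P(A^c) \leq \left(1 - \e^{-\gamma k}\right)^{N_n} \leq \exp\left(-N_n\e^{-\gamma k}\right).
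	\end{equation*}
	Given $d_*$, the number $Y$ of potential departures during $I$ from any one server in $\calN_n(d_*)$ is Poisson with some mean $\theta \leq k / 6$. Using $k! \geq (k / \e)^k$, we get
	\begin{equation*}
		P\left(Y \geq k \mid d_*\right) \leq E\left[\binom{Y}{k} \,\middle|\, d_*\right] = \frac{\theta^k}{k!} \leq \left(\frac{\e}{6}\right)^k \leq 2^{-k}.
	\end{equation*}
	Hence, $P(B^c) \leq a 2^{-k}$ and \eqref{eq: logarithmic bound} follows. For the last claim, take $k = \lceil c \log N_n \rceil$. Then both $k$ and $N_n \e^{-\gamma k} \geq \e^{-\gamma} N_n^{1 - c\gamma}$ tend to infinity, so the right-hand side of \eqref{eq: logarithmic bound} vanishes.
\end{proof}

\subsection{Dandelion networks}
\label{sub: dandelion networks}

Consider the simplest dandelion network of \cite{goldsztajn2024server}. It has $n$ dispatchers, and each dispatcher $d$ is compatible with a central server $u$ and a private server $b_d$. All the arrival rates equal $\lambda$ and all the service rates equal $\mu$, with $\rho \defeq \lambda / \mu < 1$. The central server has a skewed neighborhood, with $\alpha = (2, \lambda, \mu)$ and $N_n = n$. The following proposition is proved in Appendix \ref{app: proofs of various results}.

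\begin{proposition}
	\label{prop: upper bound}
	The load balancing process of this network is ergodic. If $X_n$ has its stationary distribution, then
	\begin{equation*}
		P\left(X_n(u) \geq k\right) \leq \frac{n\rho^k}{1 - \rho} \quad \text{for all} \quad k \geq 1.
	\end{equation*}
\end{proposition}

Together with Theorem \ref{the: rate of saturation}, this shows that $c \log n \leq X_n(u) \leq C \log n$ with probability tending to one, whenever $0 < c < 1 / \gamma$ and $C > 1 / \log(1 / \rho)$.

\begin{appendices}

\section{Proofs of various results}
\label{app: proofs of various results}

\begin{proof}[Proof of Corollary \ref{cor: power of d}]
	Call a task marked if its sample contains $u_n$. The samples are drawn independently of each other and of the arrival and potential departure processes, and a task arriving at a dispatcher in $\calN_n^\alpha(u_n)$ is marked with probability at least $1 / a$. Hence, the marked tasks arrive at these dispatchers as independent Poisson processes of rates at least $\lambda_{\min} / a$, which are also independent of the potential departures. Every marked task joins a compatible server that has no more tasks than $u_n$, and this is the only property of the dispatching rule used in Section \ref{sec: proof of the main result}. That proof therefore applies if we count only marked tasks when defining $d_*$ and $A$, and replace $\lambda_{\min}$ by $\lambda_{\min} / a$.
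\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: upper bound}]
	By \cite[Theorem 2.5]{foss1998stability}, in the form given in \cite[Section 2]{goldsztajn2024server}, a load balancing process is ergodic if
	\begin{equation*}
		\sum_{d : \calN(d) \subset U} \lambda(d) < \sum_{v \in U} \mu(v) \quad \text{for all nonempty} \quad U \subset S.
	\end{equation*}
	Here each dispatcher on the left has its private server in $U$, so the left-hand side is at most $\lambda |U| < \mu |U|$, as required.

	In steady state, the queue length at any server jumps from $j + 1$ to $j$ at the same rate as it jumps from $j$ to $j + 1$. For a private server this gives
	\begin{equation*}
		\mu P\left(X_n(b_d) = j + 1\right) \leq \lambda P\left(X_n(b_d) = j\right) \quad \text{for all} \quad j \geq 0.
	\end{equation*}
	Summing over $j \geq i$ and using induction on $i$, we obtain $P\left(X_n(b_d) \geq i\right) \leq \rho^i$. A task from $d$ can join the central server while the latter has $j$ tasks only if $b_d$ has at least $j$ tasks. Therefore,
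	\begin{equation*}
		\mu P\left(X_n(u) = j + 1\right) \leq \lambda \sum_{d \in D_n} P\left(X_n(b_d) \geq j\right) \leq \lambda n \rho^j.
	\end{equation*}
	Dividing by $\mu$ and summing over $j \geq k - 1$ gives the claim.
\end{proof}

\end{appendices}

\end{document}
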